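\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\wcat}{wcat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\wsecat}{wsecat}
\DeclareMathOperator{\wTC}{wTC}
\DeclareMathOperator{\cuplength}{cuplength}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Map}{Map}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb{CP}}}
\def\HP{{\mathbb{HP}}}

\begin{document}

\title{Weak sectional category and the nilpotency of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a Calcines and Vandembroucq proved that the weak sectional category of a map $p$ is at least the nilpotency of the kernel of $p^*$. We show that equality holds for every map between nilpotent rational spaces of finite type, with no hypothesis of formality or on the dimension. Thus, rationally, the weak category of Berstein and Hilton is the cuplength, and the weak topological complexity is the zero-divisor cuplength. We also show that no such upper bound exists at any prime: there are $S^3$-bundles over finite simply connected complexes which induce an injection in every cohomology theory and have arbitrarily large weak sectional category at that prime.
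\end{abstract}

\section*{Introduction.}

Let $p:E\to B$ be a map and $j:B\to C_p$ the map to its homotopy cofibre. Write $X^{[k]}$ for the $k$-fold smash product of $X$ and $\bar\Delta_k:X\to X^{[k]}$ for the reduced diagonal, and set
$$\delta_k(p)=\bar\Delta_k\, j:B\longrightarrow C_p^{[k]}.$$
The weak sectional category is a lower bound for the sectional category, introduced by J.M. Garc\'{\i}a Calcines and L. Vandembroucq. It is characterized by the fact that $\wsecat(p)\leq n$ if and only if $\delta_{n+1}(p)\simeq *$ \cite[Prop.~15]{GV}. For $*\to X$ it gives the weak category $\wcat(X)$ of Berstein and Hilton \cite{BH}. For the diagonal $\Delta_X:X\to X\times X$ it gives $\wTC(X)$, the weak version of Farber's topological complexity \cite{Far}. The main theorem of their paper \cite[Th.~21]{GV} states that
\begin{equation}\label{GV}
\max(\wcat(C_p)-1,\ \nil\ker p^*)\leq \wsecat(p)\leq \min(\wcat(C_p),\ \wcat(B)),
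\end{equation}
and that $\wsecat(p)=\wcat(C_p)$ if $p$ has a homotopy retraction. The number $\nil\ker p^*$ is the least $n$ such that all products of $n+1$ cohomology classes in $\ker p^*$ vanish.

Our purpose is to decide whether the inequality $\nil\ker p^*\leq\wsecat(p)$ has a converse. It can be strict, as the examples built from $\mathrm{Sp}(2)$ in \cite{GV} show. For rational spaces, equality is known when the sectional category itself equals $\nil\ker p^*$, for instance for formal maps by a theorem of Carrasquel-Vera \cite{Ca}. It also holds when $\dim B$ is small enough for $\delta_{n+1}(p)$ to be in the stable range. Outside this range, the vanishing of products only says that $\delta_{n+1}(p)$ is zero in cohomology, and infinitely many obstructions to a null-homotopy remain. We prove that they can always be removed.

\medskip
\textbf{Theorem A.} Let $p:E\to B$ be a map between nilpotent rational spaces of finite type, and let $X$ be such a space. Then, with rational coefficients,
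\begin{enumerate}
\item[(a)] $\wsecat(p)=\nil\ker p^*$;
\item[(b)] $\wcat(X)=\cuplength(X)$;
\item[(c)] $\wTC(X)=\nil\ker\Delta_X^*$, the zero-divisor cuplength of $X$.
\end{enumerate}

We actually prove a form of (a) which allows arbitrary fundamental groups (Theorem \ref{rational}). It follows that the three invariants are additive on products of rational spaces. It also follows that, for a map between finite simply connected complexes, (a) holds once finitely many primes are inverted.

\medskip
Rational cohomology detects all rational stable maps. The natural integral analogue of Theorem A would therefore compare $\wsecat(p)$ with the least $n$ such that $\delta_{n+1}(p)$ is stably trivial. This number bounds $\nil\ker p^*$ in all multiplicative cohomology theories at once; stable invariants of this kind are used in \cite{GV3}. Exact equality is excluded by the classical examples in which weak category exceeds conilpotency, see \cite{GHP,Gi}. One could still hope for equality up to one, or at least for some upper bound. Our second theorem rules this out at every prime.

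\medskip
\textbf{Theorem B.} Let $\ell$ be a prime and $m\geq1$. There is a vector bundle of rank $4$ over a finite simply connected complex $B$ whose sphere bundle $p$ and Thom space $X\simeq C_p$ have the following properties.
\begin{enumerate}
\item[(a)] The map $j:B\to C_p$ is stably trivial, so that $\ker p^*=0$ in every cohomology theory, but $\wsecat(p)\geq m$.
\item[(b)] The map $\bar\Delta_2:X\to X\wedge X$ is stably trivial, but $\wcat(X)\geq m$.
\item[(c)] In every multiplicative cohomology theory $\nil\ker\Delta_X^*\leq 2$, but $\wTC(X)\geq m$.
\end{enumerate}
The three lower bounds persist after localization at $\ell$.

\medskip
Hence $\Q$ is the only localization of $\Z$ over which $\wsecat(p)$ is bounded by a function of $\nil\ker p^*$. We also deduce that every quadruple of positive integers allowed by (\ref{GV}) occurs.

Section 1 contains the algebra behind Theorem A. Section 2 treats weak sectional category and weak category, and Section 3 treats weak topological complexity. Unless they are function spaces or built from them, our spaces are connected, well pointed and of the homotopy type of CW-complexes. A rational space is of finite type if its rational Betti numbers are finite. We refer to \cite{BG,FHT} for rational homotopy theory and to \cite{MP} for localization and completion.

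\section{Filtered algebras and products in an ideal.}

In this section $k\geq 1$ is a fixed integer. Complexes and commutative differential graded algebras (cdga's) are over $\Q$ and may be $\Z$-graded.

\begin{definition}
A \emph{$k$-filtration} on a cochain complex $J$ is a decreasing family $(F^eJ)_{e\in\Z}$ of graded subspaces, with union $J$, such that $dF^eJ\subset F^{e+k}J$. It is \emph{strict} if, for all $e$, every coboundary lying in $F^eJ$ belongs to $dF^{e-k}J$. A \emph{$k$-filtered cdga} is a cdga with a $k$-filtration such that $1\in F^0$ and $F^e\cdot F^{e'}\subset F^{e+e'}$.
\end{definition}

\begin{lemma}\label{tensor}
If $J$ has a strict $k$-filtration, then the $k$-filtration of $R=J^{\otimes k}$ given by
$$F^eR=\sum_{e_1+\dots+e_k=e}F^{e_1}J\otimes\dots\otimes F^{e_k}J$$
is strict.
\end{lemma}

\begin{proof}
Consider the Rees module $\widetilde J=\bigoplus_eF^eJ\cdot t^{-e}\subset J[t,t^{-1}]$, with differential $t^{-k}d$. It is a complex of torsion-free $\Q[t]$-modules and $\widetilde J[t^{-1}]=J[t,t^{-1}]$. Strictness means that $H(\widetilde J)\to H(J)[t,t^{-1}]$ is injective, which is equivalent to $H(\widetilde J)$ being torsion-free.

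Torsion-free $\Q[t]$-modules are flat. So the $k$-th tensor power of $\widetilde J$ over $\Q[t]$ is torsion-free and embeds in $R[t,t^{-1}]$, with image $\widetilde R$. By the K\"unneth theorem over $\Q[t]$, the module $H(\widetilde R)$ is the $k$-th tensor power of $H(\widetilde J)$. Hence it is torsion-free.
\end{proof}

We shall need the elementary properties of Castelnuovo--Mumford regularity (compare \cite[\S20.5]{Ei}). Let $S=\Lambda V$ be a free graded commutative algebra. Besides the degree, it has a grading by word length, which we call the \emph{level}. We consider $S$-modules $N$ with both gradings, and write $N^{(e)}$ for the part of level $e$. Such a module is \emph{$r$-regular} if $\Tor_i^S(N,\Q)$ is concentrated in levels $\leq r+i$ for all $i$. An $r$-regular module is $(r+1)$-regular, and a free module generated in level $0$ is $0$-regular.

\begin{lemma}\label{regular}
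\begin{enumerate}
\item[(i)] A module concentrated in levels $\leq r$ is $r$-regular.
\item[(ii)] If $N$ is $r$-regular, then $N^{(e)}=V\cdot N^{(e-1)}$ for $e>r$.
\item[(iii)] Let $0\to N'\to N\to N''\to0$ be exact and level preserving. If $N$ is $r$-regular and $N''$ is $(r-1)$-regular, then $N'$ is $r$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex $S\otimes\Lambda(sV)$ is a free resolution of $\Q$ whose $i$-th term is generated in level $i$. This gives (i). For (ii) use $\Tor_0^S(N,\Q)=N/VN$. For (iii) use the exact sequence $\Tor^S_{i+1}(N'',\Q)\to\Tor^S_i(N',\Q)\to\Tor^S_i(N,\Q)$.
\end{proof}

For the rest of the section, $A$ is a cdga and $I\subset A$ is a differential ideal such that
\begin{equation}\label{hyp}
\mbox{every product of $k$ cocycles of $I$ is a coboundary in $A$.}
\end{equation}
We are going to build a $k$-filtered cdga $D$ and a cdga morphism $\varphi:D\to A$ with the following properties.
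\begin{enumerate}
\item[(F1)] $\varphi(F^1D)\subset I$, and each class of $H(I)$ is represented by the image of a cocycle of $F^1D$.
\item[(F2)] For $e\geq k$, every cocycle of $F^eD$ belongs to $dF^{e-k}D$.
\item[(F3)] For $e\leq k$, if $z\in F^eD$ is a cocycle and $a\in A$ satisfies $da=\varphi(z)$, then there is $y\in F^{e-k}D$ with $dy=z$ and $\varphi(y)=a$.
\end{enumerate}
The method is the usual one of adjoining variables to kill cocycles. The point of the next proof is that the cocycles to be killed are always sums of products of $k$ cocycles, so that (\ref{hyp}) suffices at every stage.

\begin{proposition}\label{first}
There are a $k$-filtered cdga $U$ and a morphism $\varphi:U\to A$ satisfying {\rm(F1)} and {\rm(F2)}.
\end{proposition}

\begin{proof}
Let $V=H(I)$, regarded as a graded vector space, and let $S=\Lambda V$ with zero differential. We construct
$$U=S\otimes\Lambda(Y_1\oplus Y_2\oplus\cdots).$$
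Give $V$ level $1$ and lower degree $0$, and give $Y_i$ level $0$ and lower degree $i$. The part $U_i$ of lower degree $i$ is a free $S$-module generated in level $0$, and it only involves $Y_1,\dots,Y_i$. The differential will send $U_i^{(e)}$ to $U_{i-1}^{(e+k)}$.

Once $Y_1,\dots,Y_i$ and their differentials are defined, let $Z_i$ be the $S$-module of cocycles of $U_i$. Take for $Y_{i+1}$ a copy of $Z_i^{(k)}$ with degrees lowered by one, and let $d:Y_{i+1}\to Z_i^{(k)}$ be the identification. This defines the cdga $U$.

\medskip
\textit{Step 1.} We prove by induction that every $Z_i$ is $1$-regular. This holds for $Z_0=S$. Assume it for $Z_i$. By Lemma \ref{regular}(ii),
\begin{equation}\label{generation}
Z_i^{(e)}=\Lambda^{e-e'}V\cdot Z_i^{(e')}\qquad\mbox{for }e\geq e'\geq1.
\end{equation}
The submodule $dU_{i+1}\subset Z_i$ lies in levels $\geq k$ and contains $Z_i^{(k)}$. Therefore
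\begin{equation}\label{exact}
dU_{i+1}=\bigoplus_{e\geq k}Z_i^{(e)}.
\end{equation}
So $Z_i/dU_{i+1}$ lies in levels $\leq k-1$ and is $(k-1)$-regular. By Lemma \ref{regular}(iii), $dU_{i+1}$ is $k$-regular. Lower its levels by $k$ and its degrees by one. It becomes $0$-regular, and
$$0\longrightarrow Z_{i+1}\longrightarrow U_{i+1}\stackrel{d}{\longrightarrow}dU_{i+1}\longrightarrow0$$
becomes a level preserving exact sequence of $S$-modules. A second use of Lemma \ref{regular}(iii) shows that $Z_{i+1}$ is $1$-regular. In particular (\ref{generation}) and (\ref{exact}) hold for all $i$.

\medskip
\textit{Step 2.} Define $\varphi$ on $V$ by a linear choice of representing cocycles in $I$. Suppose that $\varphi$ has been extended to a cdga morphism on $S\otimes\Lambda(Y_1\oplus\dots\oplus Y_i)$. Since $I$ is an ideal, $\varphi$ sends elements of positive level into $I$. For $y\in Y_{i+1}$ we have $dy\in\Lambda^{k-1}V\cdot Z_i^{(1)}$ by (\ref{generation}). Thus $\varphi(dy)$ is a sum of products of $k$ cocycles of $I$. By (\ref{hyp}) we can define $\varphi$ on a basis of $Y_{i+1}$ so that $d\varphi(y)=\varphi(dy)$.

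Finally put $F^eU=\bigoplus_{e'\geq e}U^{(e')}$. This makes $U$ a $k$-filtered cdga. Property (F1) holds by construction and (F2) follows from (\ref{exact}).
\end{proof}

\begin{proposition}\label{second}
There are a $k$-filtered cdga $D$ and a morphism $\varphi:D\to A$ satisfying {\rm(F1)}, {\rm(F2)} and {\rm(F3)}.
\end{proposition}

\begin{proof}
Let $(D,\varphi)$ satisfy (F1) and (F2), and let $(e,z,a)$ be a triple as in (F3). Put $c=k-e\geq0$ and define
$$D'=D\otimes\Lambda(y),\qquad dy=z,\qquad\varphi(y)=a,\qquad F^sD'=\bigoplus_i F^{s+ic}D\cdot y^i,$$
where $i\leq1$ if $y$ has odd degree. This filtration is multiplicative and extends that of $D$, and $y\in F^{e-k}D'$. It is a $k$-filtration because $F^{s+ic}D\cdot z\subset F^{s+k+(i-1)c}D$. Since $c\geq0$, we have $F^1D'\subset F^1D\cdot D'$, so (F1) still holds.

To check (F2), let $s\geq k$ and let $w=\sum_{i\leq r}w_iy^i$ be a cocycle of $F^sD'$. Its leading coefficient $w_r$ is a cocycle of $F^{s+rc}D$. As $s+rc\geq k$, we have $w_r=db$ with $b\in F^{s-k+rc}D$. Then $by^r\in F^{s-k}D'$, and $w-d(by^r)$ is a cocycle of $F^sD'$ involving only powers $y^i$ with $i<r$. By induction on $r$, $w\in dF^{s-k}D'$.

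Properties (F1) and (F2) also pass to increasing unions. Start with $D_0=U$. Given $D_r$, well-order all its triples $(e,z,a)$ and adjoin a variable for each in turn, taking unions at limit ordinals. Call the result $D_{r+1}$. Then $D=\bigcup_rD_r$ has all three properties.
\end{proof}

Let $\Lambda W$ be a minimal Sullivan algebra of finite type with $W=W^{\geq2}$. Recall that it has an \emph{acyclic closure}, the minimal model of the path fibration \cite[\S16(b)]{FHT}. This is a relative Sullivan algebra $\Lambda W\to\Lambda W\otimes\Lambda\overline W$ such that
$$H(\Lambda W\otimes\Lambda\overline W)=\Q\qquad\mbox{and}\qquad d\overline W\subset\Lambda^+W\otimes\Lambda\overline W.$$
We give $I^{\otimes k}$ the product induced from $A^{\otimes k}$ and adjoin a unit. Multiplying the factors defines a cdga morphism $\mu:\Q\oplus I^{\otimes k}\to A$.

\begin{theorem}\label{algebra}
Assume {\rm(\ref{hyp})}, and assume that $H(I^{\otimes k})$ is of finite type and concentrated in degrees $\geq2$. Then there is a minimal Sullivan model $\rho:\Lambda W\to\Q\oplus I^{\otimes k}$ such that $\mu\rho$ extends to the acyclic closure of $\Lambda W$.
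\end{theorem}

\begin{proof}
Take $(D,\varphi)$ from Proposition \ref{second}. Let $J=\varphi^{-1}(I)$, with the filtration $F^eJ=J\cap F^eD$. Note that $F^1D\subset J$.

\medskip
\textit{Step 1.} We show that $\varphi:J\to I$ is a quasi-isomorphism and that the filtration of $J$ is strict. By (F1), $H(J)\to H(I)$ is onto. Let $z\in F^eJ$ be a cocycle such that $\varphi(z)=da$ with $a\in I$. If $e\leq k$, then (F3) gives $z=dy$ with $y\in F^{e-k}D$ and $\varphi(y)=a$, so that $y\in J$. If $e>k$, then (F2) gives $z=dy$ with $y\in F^{e-k}D\subset F^1D\subset J$. In both cases $z\in dF^{e-k}J$. This proves both the injectivity of $H(J)\to H(I)$ and strictness.

\medskip
\textit{Step 2.} Let $R=J^{\otimes k}$, filtered as in Lemma \ref{tensor}. This filtration is multiplicative. By (F1), Step 1 and the K\"unneth theorem, every class of $H(R)$ has a representative in $F^kR$. By Lemma \ref{tensor}, every coboundary in $F^{2k}R$ belongs to $dF^kR$.

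We use these two facts to build a minimal model $\rho':\Lambda W\to\Q\oplus R$ with
$$\rho'(W)\subset F^kR.$$
In the standard construction \cite[\S12]{FHT}, once $\rho'$ is defined on $\Lambda W^{<r}$, one adds generators of degree $r$ of two kinds. Those of the first kind are cocycles and are sent to representatives of the cokernel of $H^r(\rho')$. We choose these representatives in $F^kR$. A generator $w$ of the second kind kills a class in the kernel of $H^{r+1}(\rho')$. Then $dw\in\Lambda W^{<r}$ has degree $r+1$, so it is decomposable. Hence $\rho'(dw)$ is a coboundary lying in $F^{2k}R$, and we can choose $\rho'(w)\in F^kR$.

By Step 1, $\rho=(id\oplus\varphi^{\otimes k})\rho'$ is a minimal model of $\Q\oplus I^{\otimes k}$.

\medskip
\textit{Step 3.} Let $\psi:\Lambda W\to D$ be the composite of $\rho'$ with the multiplication $\Q\oplus J^{\otimes k}\to D$. Then $\varphi\psi=\mu\rho$ and $\psi(W)\subset F^kD$. We extend $\psi$ to the acyclic closure in such a way that $\psi(\overline W)\subset F^0D$.

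Choose a well-ordered basis $(\bar w_\alpha)$ of $\overline W$ with $d\bar w_\alpha\in\Lambda^+W\otimes\Lambda\overline W_{<\alpha}$. If $\psi$ has been defined on $\overline W_{<\alpha}$, then $\psi(d\bar w_\alpha)$ is a cocycle of $F^kD\cdot F^0D\subset F^kD$. By (F2) it is the differential of an element of $F^0D$, which we take as $\psi(\bar w_\alpha)$. Now $\varphi\psi$ is the required extension.
\end{proof}

\section{Weak sectional category and cohomology.}

\subsection{The rational equality}

In this subsection cohomology has rational coefficients. The space $C_p^{[k]}$ is simply connected for $k\geq2$, whatever the fundamental groups of $E$ and $B$. It therefore has a rationalization.

\begin{theorem}\label{rational}
Let $p:E\to B$ be a map such that $H^*(C_p)$ is of finite type. Let $n\geq1$, or let $n=0$ and $C_p$ be simply connected. Then $\nil\ker p^*\leq n$ if and only if the composite
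$$B\xrightarrow{\ \delta_{n+1}(p)\ }C_p^{[n+1]}\longrightarrow\big(C_p^{[n+1]}\big)_\Q$$
is null-homotopic.
\end{theorem}

\begin{proof}
Put $k=n+1$. We may assume that $p$ is an inclusion of connected simplicial sets and that $C_p=B/E$. Then $C_p^{[k]}=B^k/T$, where $T$ is the union of the simplicial subsets $B^{i-1}\times E\times B^{k-i}$. The map $\delta=\delta_k(p)$ is induced by the diagonal of $B$.

Let $A=A_{PL}(B)$ and let $I$ be the kernel of the surjection $A\to A_{PL}(E)$. Then $H(I)=\tilde H^*(C_p)$, and the image of $H(I)$ in $H(A)$ is $\ker p^*$. Hence (\ref{hyp}) is equivalent to $\nil\ker p^*\leq n$.

For $a_1,\dots,a_k\in I$, the form $pr_1^*a_1\cdots pr_k^*a_k$ vanishes on $T$. We obtain a cdga morphism
$$\chi:\Q\oplus I^{\otimes k}\longrightarrow A_{PL}(C_p^{[k]})\qquad\mbox{with}\qquad A_{PL}(\delta)\,\chi=\mu.$$
It is a quasi-isomorphism by the K\"unneth theorem. If the composite in the statement is null-homotopic, then $\mu$ vanishes on $H(I^{\otimes k})$, which is (\ref{hyp}).

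Conversely, assume (\ref{hyp}) and take $\rho$ from Theorem \ref{algebra}. Then $\chi\rho$ is a minimal model of the simply connected space $C_p^{[k]}$, which has finite rational type. Write $\langle-\rangle$ for the realization functor adjoint to $A_{PL}$. By \cite{BG} (see also \cite[\S17]{FHT}), the adjoint $C_p^{[k]}\to\langle\Lambda W\rangle$ of $\chi\rho$ is a rationalization. Its composite with $\delta$ is adjoint to $\mu\rho$, so it factors through $\langle\Lambda W\otimes\Lambda\overline W\rangle$. This space is contractible, because $\Q\to\Lambda W\otimes\Lambda\overline W$ is a quasi-isomorphism of Sullivan algebras.
\end{proof}

\begin{corollary}\label{equality}
If $p:E\to B$ is a map between nilpotent rational spaces of finite type, then
$$\wsecat(p)=\nil\ker p^*\qquad\mbox{and}\qquad\wcat(B)=\cuplength(B).$$
If $p':E'\to B'$ is another such map, then $\wsecat(p\times p')=\wsecat(p)+\wsecat(p')$.
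\end{corollary}

\begin{proof}
In view of (\ref{GV}), we may suppose that $n=\nil\ker p^*$ is finite, and we must show that $\delta_{n+1}(p)\simeq*$. The groups $\tilde H_*(C_p;\Z)$ are rational vector spaces. If $n=0$, then $H_1(E;\Z)\to H_1(B;\Z)$ is onto. In that case $\pi_1(C_p)$ is a perfect quotient of the nilpotent group $\pi_1(B)$, hence trivial. So for every $n$ the space $C_p^{[n+1]}$ is simply connected and rational, and Theorem \ref{rational} applies. The second formula is the case $E=*$.

Let $K=\ker p^*$ and $K'=\ker p'^*$. The kernel of $(p\times p')^*$ is $K\otimes H^*(B')+H^*(B)\otimes K'$. Its $r$-th power is $\sum_iK^i\otimes K'^{\,r-i}$, so its nilpotency is $\nil K+\nil K'$.
\end{proof}

Thus, for simply connected rational spaces of finite type, every term of (\ref{GV}) is computed by cohomology. In particular, $\wsecat(p)=\wcat(C_p)$ holds exactly when $\nil\ker p^*=\cuplength(C_p)$.

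Localization of simply connected spaces commutes with homotopy cofibres and smash products. So, if $E$ and $B$ are simply connected and $P$ is a set of primes, then $\wsecat(p_P)\leq n$ if and only if $B\to(C_p^{[n+1]})_P$ is null-homotopic. In particular $\wsecat$ does not increase under localization.

\begin{corollary}\label{almostall}
Let $p$ be a map between finite simply connected complexes. There is an integer $N\geq1$ such that $\wsecat(p_P)=\nil\ker H^*(p;\Q)$ for every set $P$ of primes not dividing $N$.
\end{corollary}

\begin{proof}
Let $n=\nil\ker H^*(p;\Q)$ and $Z=C_p^{[n+1]}$. The space $Z_\Q$ is the telescope of $Z[1/2!]\to Z[1/3!]\to\cdots$. Since $B$ is compact, the null-homotopy given by Theorem \ref{rational} takes place in some $Z[1/N]$. Hence $\wsecat(p_P)\leq n$. The opposite inequality is (\ref{GV}).
\end{proof}

\noindent\textbf{Example.} Theorem \ref{rational} depends on $j$ being the map to a cofibre, that is, on $I$ being an ideal. For a general map $f:M\to Z$ of rational spaces, $\bar\Delta_2f$ can be essential although it is zero in reduced cohomology. Let $f$ be modelled by the inclusion
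$$(\Lambda(a,b),0)\longrightarrow\Lambda(a,b,x,y,z),\qquad |a|=|b|=2,\quad dx=a^2,\quad dy=ab,\quad dz=b^2.$$
Then $f^*$ kills all products. The minimal model of $Z\wedge Z$ has generators $\alpha,\beta,\gamma,\gamma'$ representing $a\otimes a$, $b\otimes b$, $a\otimes b$, $b\otimes a$, and a generator $w$ with $dw=\alpha\beta-\gamma\gamma'$. A model of $\bar\Delta_2f$ factors through $\Lambda(a,b)$, so it sends these five generators to $a^2,b^2,ab,ab,0$.

If $\bar\Delta_2f$ were null-homotopic, this model would extend to the acyclic closure. Primitives $\bar\alpha,\bar\gamma$ of $\alpha,\gamma$ would have to go to $x,y$. The exact element $\bar\alpha\beta-\bar\gamma\gamma'-w$ would then go to $b^2x-aby$. But this is not a coboundary, since the coboundaries of degree $7$ are spanned by $a^2y-abx$, $a^2z-b^2x$ and $abz-b^2y$. This obstruction is a value of the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}.

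\subsection{Sphere bundles with stably trivial Euler class}

Fix a prime $\ell$ and an integer $m\geq1$. We shall kill the stable Euler class of the tautological bundle over $\HP^m$ in the universal way. The fibre which this introduces is an infinite loop space, and such fibres are not seen by maps into completed finite complexes. The principle that a finite complex can be recovered from a cover of this kind is due to Neisendorfer \cite{Ne}. We use the following known results.

\begin{theorem}\label{known}
Let $Z$ be a finite simply connected complex and $\widehat Z$ its $\ell$-completion.
\begin{enumerate}
\item[(i)] {\rm(McGibbon \cite{McG})} If $\Phi$ is a connected infinite loop space with torsion fundamental group, then $\Map_*(\Phi,\widehat Z)$ is weakly contractible.
\item[(ii)] {\rm(Zabrodsky's lemma \cite[Prop.~3.4]{Dw})} Let $g:B'\to B''$ be a map of connected CW-complexes with homotopy fibre $\Phi$. If $\Map_*(\Phi,\widehat Z)$ is weakly contractible, then $g^*:[B'',\widehat Z]\to[B',\widehat Z]$ is bijective.
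\item[(iii)] {\rm(Sullivan, see \cite[\S11.6]{MP})} A map from a CW-complex with finite skeleta to $\widehat Z$ is null-homotopic if it is null-homotopic on every skeleton.
\end{enumerate}
\end{theorem}

In (i), McGibbon's result is that Neisendorfer's localization functor sends $\Phi$ to a contractible space. The space $\widehat Z$ is local for that functor by Miller's theorem \cite{Mi}.

\medskip
Let $G=S^3$ act on $\mathbb H$ by multiplication, and let $\gamma=S^{4m+3}\times_G\mathbb H$ be the tautological bundle over $\HP^m$. Its Euler class $u$ generates $H^4(\HP^m;\Z/\ell)$, and $u^m\neq0$. For $s\geq1$ let $\Phi_s$ be the $G$-space of pointed null-homotopies of the inclusion
$$S^s=S^0\wedge S^s\longrightarrow S^{\mathbb H}\wedge S^s,$$
where $S^{\mathbb H}$ is the one-point compactification of $\mathbb H$ and $S^0=\{0,\infty\}$. Suspension gives $G$-maps $\Phi_s\to\Phi_{s+1}$. Their telescope $\Phi$ is weakly equivalent to the space of paths between two points of $\Omega^\infty\Sigma^\infty S^4$, hence to $\Omega^\infty\Sigma^\infty S^3$.

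The total space of the bundle $S^{4m+3}\times_G\Phi\to\HP^m$ is simply connected and has finitely generated homotopy groups. It therefore has a CW approximation $B_\infty$ with one $0$-cell, no $1$-cells and finite skeleta. Let $g:B_\infty\to\HP^m$ be the projection. Adding the cells one at a time, in order of dimension, gives finite simply connected subcomplexes $*=B_0\subset B_1\subset\cdots$ with union $B_\infty$. We set
$$g_i=g|_{B_i},\qquad\xi_i=g_i^*\gamma,\qquad X_i=\Th(\xi_i).$$
Let $p_i:S(\xi_i)\to B_i$ be the sphere bundle. The Thom space $X_i$ is a finite $3$-connected complex homotopy equivalent to $C_{p_i}$. Under this equivalence $j$ is freely homotopic to the zero section.

\begin{lemma}\label{stable}
For every $i$, the maps $j:B_i\to X_i$ and $\bar\Delta_2:X_i\to X_i\wedge X_i$ are stably trivial.
\end{lemma}

\begin{proof}
Since $B_i$ is compact, it maps into a finite part of the telescope. So $g_i$ lifts to $S^{4m+3}\times_G\Phi_s$ for some $s$. Such a lift is a continuous family, indexed by $b\in B_i$, of pointed null-homotopies of the inclusions $S^s\to S^{(\xi_i)_b}\wedge S^s$. Collapsing the points at infinity, we get $\Sigma^s\zeta\simeq*$, where $\zeta:(B_i)_+\to X_i$ is the zero section. The suspension of $(B_i)_+\to B_i$ has a homotopy section, so $\Sigma^sj\simeq*$.

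The maps $v\mapsto v\wedge tv$, for $0\leq t\leq1$, give a pointed homotopy between $\bar\Delta_2$ and the composite
$$X_i\longrightarrow X_i\wedge(B_i)_+\xrightarrow{\ id\wedge\zeta\ }X_i\wedge X_i,$$
in which the first map is the Thom diagonal. Hence $\Sigma^s\bar\Delta_2\simeq*$.
\end{proof}

\begin{lemma}\label{detect}
Let $Z$ be a finite simply connected complex, and let $f:\HP^m\to Z$ be nonzero in reduced mod $\ell$ cohomology. Then the composite of $fg_i:B_i\to Z$ with $Z\to Z_{(\ell)}$ is essential for all large $i$.
\end{lemma}

\begin{proof}
The completion $c:Z\to\widehat Z$ is an isomorphism in mod $\ell$ cohomology, so $cf$ is essential. The homotopy fibre of $g$ is $\Omega^\infty\Sigma^\infty S^3$. By Theorem \ref{known}(i) and (ii), $cfg$ is essential. By (iii) it is essential on some skeleton, hence on $B_i$ for all large $i$. Finally, $c$ factors through $Z_{(\ell)}$.
\end{proof}

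Together with Lemma \ref{stable}, the next result proves parts (a) and (b) of Theorem B.

\begin{theorem}\label{gap}
For all large $i$ we have $\wsecat((p_i)_{(\ell)})\geq m$ and $\wcat((X_i)_{(\ell)})\geq m$. Consequently $\wsecat(p_i)\geq m$ and $\wcat(X_i)\geq m$.
\end{theorem}

\begin{proof}
Let $\tau:X_i\to\Th(\gamma)$ be the map induced by $g_i$, and let $j_0:\HP^m\to\Th(\gamma)$ be the zero section. Consider
$$f=\bar\Delta_m\,j_0:\HP^m\longrightarrow\Th(\gamma)^{[m]}.$$
It pulls back the $m$-th external power of the Thom class to $u^m\neq0$. By naturality of the reduced diagonal, $\tau^{[m]}\delta_m(p_i)\simeq fg_i$. So Lemma \ref{detect} shows that, for large $i$, the map $\delta_m(p_i)$ remains essential after localization at $\ell$. This is the first inequality. The second follows from it by (\ref{GV}).
\end{proof}

The number of suspensions in Lemma \ref{stable} depends on $i$. The argument therefore does not decide whether weak category is bounded in terms of conilpotency, where only one suspension is allowed.

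\subsection{The range of the inequalities}

\begin{corollary}
Let $1\leq\nu\leq w\leq b$ be integers and let $c\in\{w,w+1\}$. There is a map $p:E\to B$ between finite simply connected complexes such that
$$\nil\ker p^*=\nu,\qquad\wsecat(p)=w,\qquad\wcat(B)=b,\qquad\wcat(C_p)=c,$$
the first equality holding for every nonzero commutative ring of coefficients.
\end{corollary}

\begin{proof}
Use the construction above with $m=w+1$. We have $X_0=S^4$, and $X_{i+1}$ is obtained from $X_i$ by attaching one cell, of dimension at least $6$, along a map $\alpha_i$. By Theorem \ref{gap} there is a least $i$ with $\wcat(X_{i+1})\geq w+1$. For this $i$, (\ref{GV}) gives
$$w\leq\wcat(X_{i+1})-1\leq\wsecat(\alpha_i)\leq\wcat(X_i)\leq w,$$
so all these numbers are equal. Let $q$ be the map $*\to X_i$ if $c=w$, and let $q=\alpha_i$ if $c=w+1$. In both cases $\wsecat(q)=\wcat(X_i)=w$ and $\wcat(C_q)=c$. Moreover $\nil\ker q^*\leq1$ by Lemma \ref{stable}.

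Take for $p$ the wedge of $q$, the map $*\to\CP^\nu$ and the identity of $\CP^b$. On a wedge of maps, each of the four invariants is the maximum of its values on the summands. This is clear for $\nil\ker$. For the other three it holds because $C^{[k]}$ and $C'^{[k]}$ are retracts of $(C\vee C')^{[k]}$. Since $\wcat(\CP^r)=\cuplength(\CP^r)=r$, the result follows.
\end{proof}

\section{Weak topological complexity.}

Recall that $\wTC(X)=\wsecat(\Delta_X)$. Applying Corollaries \ref{equality} and \ref{almostall} to diagonal maps gives the next statement, which completes Theorem A.

\begin{theorem}\label{wTC}
\begin{enumerate}
\item[(a)] If $X$ and $Y$ are nilpotent rational spaces of finite type, then
$$\wTC(X)=\nil\ker H^*(\Delta_X;\Q)\quad\mbox{and}\quad\wTC(X\times Y)=\wTC(X)+\wTC(Y).$$
\item[(b)] If $X$ is a finite simply connected complex, then $\wTC(X_{(\ell)})=\nil\ker H^*(\Delta_X;\Q)$ for all but finitely many primes $\ell$.
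\end{enumerate}
\end{theorem}

For comparison, in the integral setting \cite{GV3} proves $\wTC(X\times S^n)\geq\wTC(X)+1$ under a condition on dimension and connectivity. Exceptional primes do occur in (b): the $7$-skeleton of $\mathrm{Sp}(2)$ has zero-divisor cuplength $2$ and weak topological complexity $3$ \cite{GV,GV2}. We end by showing that the excess can be arbitrarily large at any given prime, even if all cohomology theories are used. This is part (c) of Theorem B.

\begin{theorem}
Let $X=X_i$ be the Thom space constructed above from $\ell$ and $m$. Then $\nil\ker h^*(\Delta_X)\leq2$ for every cohomology theory $h$ represented by a ring spectrum. If $i$ is large, then $\wTC(X)\geq\wTC(X_{(\ell)})\geq m$.
\end{theorem}

\begin{proof}
Let $\iota_1,\iota_2:X\to X\times X$ be the inclusions of the two factors. A class $a\in\tilde h^*(X\times X)$ is the sum of $a-pr_2^*\iota_2^*a$, which comes from $X\wedge X_+$, and $pr_2^*\iota_2^*a$, which comes from $X_+\wedge X$. Among three classes of these two types, two have the same type, say the first. Their triple product is then pulled back along a map which, up to a permutation of smash factors, factors through $\bar\Delta_2^{X\wedge X_+}\wedge id$. The reduced diagonal of $X\wedge X_+$ has that of $X$ as a smash factor, so it is stably trivial by Lemma \ref{stable}. Hence all triple products vanish in $\tilde h^*(X\times X)$, which contains $\ker h^*(\Delta_X)$.

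For the lower bound put $Y=\Th(\gamma)$ and consider
$$f:\HP^m\xrightarrow{\ j_0\ }Y\xrightarrow{\ \iota_1\ }Y\times Y\xrightarrow{\ \delta_m(\Delta_Y)\ }C_{\Delta_Y}^{[m]}.$$
The target has the homotopy type of a finite simply connected complex. Let $\theta\in\tilde H^4(Y;\Z/\ell)$ be the Thom class. The class $\theta\otimes1-1\otimes\theta$ lifts to $\tilde H^4(C_{\Delta_Y};\Z/\ell)$ and restricts to $u$ on $\HP^m$. So $u^m$ lies in the image of $f^*$. By naturality with respect to $\tau:X\to Y$, the map $fg_i$ is homotopic to the composite
$$B_i\xrightarrow{\ j\ }X\xrightarrow{\ \iota_1\ }X\times X\xrightarrow{\ \delta_m(\Delta_X)\ }C_{\Delta_X}^{[m]}\longrightarrow C_{\Delta_Y}^{[m]}.$$
By Lemma \ref{detect}, for large $i$ the map $\delta_m(\Delta_X)$ remains essential after localization at $\ell$. Therefore $\wTC(X_{(\ell)})\geq m$.
\end{proof}

\end{document}
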